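\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Y}{\mathcal{Y}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\D}{\mathsf{D}}
\newcommand{\cl}{\mathsf{c}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\K}{\mathrm{K}}
\newcommand{\hg}{\widehat{\gamma}}
\newcommand{\hG}{\widehat{\Gamma}}
\newcommand{\hl}{\widehat{\lambda}}
\newcommand{\hot}{\mathbin{\widehat{\otimes}}}
\DeclareMathOperator{\dom}{dom}
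\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ad}{Ad}

\begin{document}
\title[The Fredholm property for loop group spaces]{A short proof of the Fredholm property for Hamiltonian loop group spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Loizides and Song showed that an equivariant first-order elliptic operator on a $(\Gamma,K)$-admissible vector bundle over a manifold $\Y$ defines a class in the K-homology of $K\ltimes C_0(\Y/\Gamma)$. This theorem underlies their quantization of Hamiltonian loop group spaces. We deduce it directly from the Rellich lemma and the Leibniz rule, using the translates of one bump function. The argument needs neither completeness, nor finite propagation speed, nor freeness of the $\Gamma$-action. We also show that admissibility is necessary, and give a short derivation of the affine Weyl anti-symmetry of the index pairing in the loop group case.
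\end{abstract}
\maketitle

\section{Introduction}
Let $H$ be a compact connected Lie group with maximal torus $T$ and integral lattice $\Lambda$. A proper Hamiltonian space for the loop group $LH$ is infinite dimensional, but Loizides, Meinrenken and Song \cite{LMS} found inside it a finite dimensional spin-c manifold $\Y$ on which $T\times\Lambda$ acts. Loizides and Song \cite{LS} defined the quantization of the loop group space through an index pairing with the Dirac operator of $\Y$. Since $\Y$ is not compact, one must prove that each weight of $T$ occurs in this index with finite multiplicity.

The main theorem of their paper \cite[Theorem 3.7]{LS} does this in a general setting. The torus is replaced by a compact Lie group $K$, the lattice by a discrete group $\Gamma$, and the Dirac operator by an equivariant first-order elliptic operator $\D$. The hypothesis, called \emph{admissibility}, says that far translates of a fixed section are nearly orthogonal to any given $K$-isotypic component. The conclusion is that $\D$ defines a class in $\K^0(K\ltimes C_0(Y))$, where $Y=\Y/\Gamma$.

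The proof in \cite{LS} works with functions $\chi(\D)$ of the operator. These are not local, and most of the argument goes into controlling their off-diagonal parts. It uses finite propagation for the wave equation, a trivializing cover of $Y$ with two nested families of bump functions, norm estimates for sums of mutually orthogonal operators, and a commutator expansion of the resolvent. In this note we work instead with the graph norm of $\D$, which is local, and none of those steps is needed.

The idea is visible in the example $\Y=\bR\times S^1$, $K=S^1$, $\Gamma=\bZ$ of \cite[Example 3.9]{LS}. On the $n$-th Fourier mode, $\D^2$ is a harmonic oscillator centred at $x=n$. So a section in this mode that is supported near a distant point $x=j$ has $L^2$ norm at most $\epsilon_j$ times its graph norm, with $\epsilon_j\to 0$. In general there is no formula for $\D^2$ to inspect, but admissibility and the Rellich lemma give the same local inequality (Lemma \ref{lem:local}). The local inequalities can then be added, because cutting a section into pieces increases the total graph norm by at most a constant factor (Lemma \ref{lem:cut}). This is the whole proof.

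Both ingredients have precedents. That compactness turns the strong convergence in the definition of admissibility into norm convergence is the observation of \cite[Proposition 3.6]{LS}, and Lemma \ref{lem:local} is a graph norm version of it. Lemma \ref{lem:cut} is a crude form of IMS localization \cite[Chapter 3]{CFKS}. Adding local estimates over a cover of bounded multiplicity is the method of Lions's vanishing lemma \cite[Lemma I.1]{Lions}, used for instance by Skrzypczak and Tintarev \cite{ST} to obtain compact Sobolev embeddings from symmetry. There the small factor comes from a gain in the Lebesgue exponent, whereas here we stay in $L^2$ and it comes from admissibility.

Section \ref{sec:prelim} lists the standard facts that we use. The theorem is stated and proved in Section \ref{sec:main}. Section \ref{sec:loop}, which is not needed for that proof, returns to loop groups and ends with remarks on related work.

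\vspace{0.3cm}
\noindent\textbf{Notation.}
We write $|\cdot|$ for pointwise norms and $\|\cdot\|$ for $L^2$ and operator norms. Group actions on Hermitian $\bZ_2$-graded bundles are smooth, unitary and even. The identity component of a compact Lie group $K$ is $K^0$, and $R^{-\infty}(K)$ is the group of possibly infinite integer combinations of its irreducible representations. Numbered references to \cite{LS} follow the arXiv version.

\section{K-homology and elliptic operators}\label{sec:prelim}

\subsection{Unbounded cycles.}
Let a separable $C^*$-algebra $A$ act by even operators on a graded Hilbert space $\cH$, and let $\D$ be an odd self-adjoint operator. The pair $(\cH,\D)$ is an \emph{unbounded cycle} for $A$ if
\begin{enumerate}
\item[(C1)] $b(1+\D^2)^{-1}$ is compact for all $b\in A$;
\item[(C2)] for $b$ in a dense subalgebra, $b$ preserves $\dom(\D)$ and $[\D,b]$ is bounded.
\end{enumerate}
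In that case $\D(1+\D^2)^{-1/2}$ defines a Fredholm module, and hence a class $[\D]\in\K^0(A)$ \cite{BJ}. It suffices to check (C1) and (C2) on a set with dense linear span, since (C1) passes to sums and norm limits, and (C2) to sums and products.

We always regard $\dom(\D)$ as a Hilbert space with the graph norm
\[ \|u\|_\D^2=\|u\|^2+\|\D u\|^2. \]
The map $(1+\D^2)^{-1}\colon\cH\to\dom(\D)$ is bounded. Thus (C1) holds for $b$ whenever $b\colon\dom(\D)\to\cH$ is compact.

\subsection{The Leibniz rule and the Rellich lemma.}
Let $S$ be a Hermitian vector bundle over a Riemannian manifold $\Y$, and put $\cH=L^2(\Y,S)$. Let $\D$ be a first-order elliptic differential operator that is essentially self-adjoint on $C_c^\infty(\Y,S)$. We use the same letter for its closure.

For a smooth function $f$, the commutator $[\D,f]$ is a bundle endomorphism supported in $\supp(f)$. If $f$ and $[\D,f]$ are bounded, then the identity
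\begin{equation}\label{eq:leibniz}
\D(fu)=f\D u+[\D,f]u
\end{equation}
extends from $C_c^\infty(\Y,S)$ to $\dom(\D)$ by continuity, and in particular $f$ preserves $\dom(\D)$.

For a compact set $Z\subset\Y$, let $\dom_Z(\D)$ be the closed subspace of $\dom(\D)$ formed by the sections supported in $Z$. Our only input from elliptic theory is the following textbook combination of G\aa rding's inequality with the Rellich lemma.

\begin{proposition}[{\cite[Section 10.4 and Proposition 10.5.2]{HR}}]\label{prop:rellich}
For compact $Z$, the inclusion $\dom_Z(\D)\to\cH$ is a compact operator.
\end{proposition}

\section{The Fredholm property}\label{sec:main}

\subsection{Admissible vector bundles.}
Let a compact Lie group $K$ act continuously by automorphisms on a countable discrete group $\Gamma$. Suppose $K\ltimes\Gamma$ acts by isometries on a Riemannian manifold $\Y$, with $\Gamma$ acting properly. Then $Y=\Y/\Gamma$ is a locally compact Hausdorff $K$-space. We identify functions on $Y$ with $\Gamma$-invariant functions on $\Y$, and let $C_c^\infty(Y)$ consist of the elements of $C_c(Y)$ that are smooth on $\Y$. It is dense in $C_0(Y)$ by the Stone--Weierstrass theorem.

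Let $\hG$ be a central extension of $\Gamma$ by $U(1)$. Let $S\to\Y$ be a graded Hermitian vector bundle with actions of $K$ and $\hG$ that cover the given actions on $\Y$. No relation between these two actions on $S$ is assumed. On $\cH=L^2(\Y,S)$, a function $\psi\in C_0(Y)$ acts by multiplication, and $a\in C(K)\subset C^*(K)$ acts as $\int_K a(k)\,k\,dk$. This makes $\cH$ a representation of the crossed product $K\ltimes C_0(Y)$, in which the products
\begin{equation}\label{eq:span}
\psi a,\qquad \psi\in C_c^\infty(Y),\quad a\in C(K)
\end{equation}
span a dense subspace.

We write $\gamma\to\infty$ when $\gamma$ leaves every finite subset of $\Gamma$. This is the same as $l(\gamma)\to\infty$ for a proper length function $l$. An arbitrary lift of $\gamma$ to $\hG$ is denoted $\hg$.

\begin{definition}[{\cite[Definition 3.1]{LS}}]
The bundle $S$ is \emph{$(\Gamma,K)$-admissible} if $\|a\hg s\|\to0$ as $\gamma\to\infty$, for every $a\in C^*(K)$ and $s\in\cH$.
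\end{definition}

\begin{theorem}\label{thm:main}
Let $\D$ be an odd, essentially self-adjoint, first-order elliptic operator on $S$ that commutes with $K$ and $\hG$. The following are equivalent.
\begin{enumerate}
\item[(a)] $S$ is $(\Gamma,K)$-admissible.
\item[(b)] The map $\psi a\colon\dom(\D)\to\cH$ is compact for all $\psi\in C_c(Y)$ and $a\in C(K)$.
\item[(c)] $(\cH,\D)$ is an unbounded cycle for $K\ltimes C_0(Y)$.
\end{enumerate}
In particular, if $S$ is admissible then $\D$ defines a class $[\D]\in\K^0(K\ltimes C_0(Y))$.
\end{theorem}

The last sentence is \cite[Theorem 3.7]{LS}, where it is also assumed that $\Y$ is complete, that $\Gamma$ acts freely, and that $\D$ has finite propagation speed. Before the proof we record two consequences. The first contains \cite[Corollary 3.10]{LS}.

\begin{corollary}
Suppose $S$ is admissible and the two actions on $S$ combine to an action of $G=K\ltimes\hG$. Then $\D$ defines a class in $\K^0(G\ltimes C_0(Y))$.
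\end{corollary}
\begin{proof}
The products $\psi a c$, with $\psi a$ as in \eqref{eq:span} and $c\in C_c(\hG)$, span a dense subspace of $G\ltimes C_0(Y)$. The operator $c$ is bounded on $\dom(\D)$ and commutes with $\D$. So (C1) and (C2) for $\psi a$ imply the same conditions for $\psi a c$.
\end{proof}

\begin{corollary}
If $S$ is admissible and $Y$ is compact, then $\D$ has compact resolvent on each $K$-isotypic component of $\cH$. Hence it has an index in $R^{-\infty}(K)$.
\end{corollary}
\begin{proof}
In (b), take $\psi=1$ and let $a$ be the projection onto the component.
\end{proof}

\subsection{Two lemmas.}
Note that $\hg$ is unitary for the graph norm, and maps $\dom_Z(\D)$ onto $\dom_{\gamma Z}(\D)$.

\begin{lemma}\label{lem:local}
Let $S$ be admissible, let $Z\subset\Y$ be compact, and let $a\in C^*(K)$. The restrictions
\[ a_\gamma\colon\dom_{\gamma Z}(\D)\to\cH \]
of $a$ are compact operators, and $\|a_\gamma\|\to0$ as $\gamma\to\infty$.
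\end{lemma}
\begin{proof}
The unit ball $B$ of $\dom_Z(\D)$ is precompact in $\cH$ by Proposition \ref{prop:rellich}, and the unit ball of $\dom_{\gamma Z}(\D)$ is $\hg B$. So $a_\gamma$ is compact, and $\|a_\gamma\|=\sup_{v\in B}\|a\hg v\|$. The operators $a\hg$ on $\cH$ are uniformly bounded, and tend to $0$ pointwise by admissibility. They therefore tend to $0$ uniformly on the precompact set $B$.
\end{proof}

\begin{lemma}\label{lem:cut}
Let $f\in C_c^\infty(\Y)$, and put $f_\gamma(y)=f(\gamma^{-1}y)$. There is a constant $C$ such that
\[ \sum_{\gamma\in\Gamma}\|f_\gamma u\|_\D^2\le C\|u\|_\D^2,\qquad u\in\dom(\D). \]
\end{lemma}
\begin{proof}
Let $Z=\supp(f)$, and let $M$ be an upper bound for $|f|$ and $|[\D,f]|$. Since $[\D,f_\gamma]=\hg[\D,f]\hg^{-1}$, the same bound holds for every $f_\gamma$. By \eqref{eq:leibniz},
\[ |f_\gamma u|^2+|\D(f_\gamma u)|^2\le 3M^2\,\mathbf{1}_{\gamma Z}\,\big(|u|^2+|\D u|^2\big). \]
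Each point of $\Y$ lies in at most $N=\#\{\gamma:\gamma Z\cap Z\neq\emptyset\}$ of the sets $\gamma Z$, and $N$ is finite by properness. Summing over $\gamma$ and integrating gives the claim with $C=3M^2N$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}.}
\begin{proof}[Proof that \textup{(a)} implies \textup{(b)}]
We may assume that $|\psi|\le1$. We may also assume that $a$ is supported in $K^0$. Indeed, splitting $K$ into cosets $K^0k_i$ writes the operator $a$ as a finite sum $\sum_i a_ik_i$ with each $a_i$ supported in $K^0$, and each $k_i$ is unitary on $\dom(\D)$.

Choose a compact set $Q\subset\Y$ whose image in $Y$ contains $\supp(\psi)$. Choose a real $K$-invariant $f\in C_c^\infty(\Y)$ equal to $1$ on $Q$, by averaging over $K$ a bump function equal to $1$ on $K\cdot Q$. Then $|\psi|^2\le\sum_\gamma f_\gamma^2$. The connected group $K^0$ acts trivially on $\Gamma$, so its action on $\Y$ commutes with that of $\Gamma$. Hence every $f_\gamma$ is $K^0$-invariant, and commutes with $a$. For $u\in\dom(\D)$ we get
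\begin{equation}\label{eq:key}
\|\psi a u\|^2\le\sum_\gamma\|f_\gamma a u\|^2=\sum_\gamma\|a f_\gamma u\|^2 .
\end{equation}
Put $Z=\supp(f)$. The right hand side of \eqref{eq:key} is $\|Ru\|^2$, where $R$ is the composition
\[ \dom(\D)\xrightarrow{\ u\,\mapsto\,(f_\gamma u)\ }\bigoplus_\gamma\dom_{\gamma Z}(\D)\xrightarrow{\ \oplus a_\gamma\ }\bigoplus_\gamma\cH \]
and the sums are Hilbert direct sums. The first map is bounded by Lemma \ref{lem:cut}. The second is compact by Lemma \ref{lem:local}, being a direct sum of compact operators whose norms tend to $0$. Thus $R$ is compact. Any bounded sequence in $\dom(\D)$ then has a subsequence $u_n$ with $Ru_n$ Cauchy, and \eqref{eq:key} shows that $\psi a u_n$ is Cauchy too.
\end{proof}

\begin{proof}[Proof that \textup{(b)} implies \textup{(c)}]
Let $\psi a$ be as in \eqref{eq:span}. Condition (C1) follows from (b). The operator $a$ preserves $\dom(\D)$ and commutes with $\D$. The endomorphism $[\D,\psi]$ is $\hG$-invariant, so its pointwise norm is a continuous compactly supported function on $Y$, and is bounded. By \eqref{eq:leibniz}, $\psi a$ preserves $\dom(\D)$, and $[\D,\psi a]=[\D,\psi]a$ is bounded. This is (C2).
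\end{proof}

This completes the proof of the theorem of Loizides and Song. It remains to prove the converse.

\begin{proof}[Proof that \textup{(c)} implies \textup{(a)}]
By density it suffices to consider $a\in C(K)$ and $s\in C_c^\infty(\Y,S)$. Take $\psi\in C_c(Y)$ equal to $1$ on the image of $\supp(s)$. Then
\[ a\hg s=a\psi(1+\D^2)^{-1}\,\hg(1+\D^2)s. \]
The sections $\hg(1+\D^2)s$ have constant norm and their supports leave every compact set, so they tend weakly to $0$. The operator $a\psi(1+\D^2)^{-1}$ is compact by (C1). Hence $\|a\hg s\|\to0$.
\end{proof}

\section{Hamiltonian loop group spaces}\label{sec:loop}

\subsection{The class of the global transversal.}
Let $H,T,\Lambda$ be as in the introduction. Write $\Lambda^*$ for the weight lattice, $W=N_H(T)/T$ for the Weyl group, and $\rho$ for half the sum of the positive roots. Let $\fn_-$ be the sum of the negative root spaces, and $\ft^\perp\subset\fh$ the complement of $\ft$ for an invariant inner product.

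We take the geometry of the global transversal of a proper Hamiltonian $LH$-space as given (see \cite{LMS} and \cite[Section 4.2]{LS}), and use only the following features. It is a manifold $\Y$ with an action of $N_H(T)\ltimes\Lambda$ and an invariant complete metric, and $\Lambda$ acts properly. The quotient $Y=\Y/\Lambda$ has a proper $N_H(T)$-equivariant map $\phi$ to an open ball about $0$ in $\ft^\perp$, which we rescale to be the unit ball.

Let $S$ and $\D$ be as in Theorem \ref{thm:main}, with $K=T$ and $\Gamma=\Lambda$. Following \cite[Section 4.3]{LS}, assume that for some injective homomorphism $\kappa\colon\Lambda\to\Lambda^*$ the operators on $\cH$ satisfy
\begin{equation}\label{eq:comm}
t\,\hl=t^{\kappa(\lambda)}\,\hl\,t,\qquad t\in T,\quad\lambda\in\Lambda.
\end{equation}
The main example has $H$ simple and simply connected, with $\D$ the Dirac operator for the spinor module of \cite{LMS} twisted by a prequantum line bundle of positive level.

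\begin{proposition}[{\cite[Proposition 4.2]{LS}}]
The bundle $S$ is $(\Lambda,T)$-admissible.
\end{proposition}
\begin{proof}
The projections $p_\mu$ onto the weight spaces span a dense subspace of $C^*(T)$. By \eqref{eq:comm}, $\hl$ shifts weights by $\kappa(\lambda)$, so $\|p_\mu\hl s\|=\|p_{\mu-\kappa(\lambda)}s\|$. This tends to $0$, because $\sum_\nu\|p_\nu s\|^2$ is finite and $\kappa$ is injective.
\end{proof}

Theorem \ref{thm:main} now gives a class $[\D]\in\K^0(T\ltimes C_0(Y))$. With $j_T$ the descent map of \cite{Kas}, each $x\in\K^0_T(Y)$ has an index pairing
\[ x\cap[\D]=j_T(x)\otimes[\D]\in\K^0(C^*(T))\simeq R^{-\infty}(T). \]

\subsection{Anti-symmetry of the index pairing.}
Let $E=\wedge\fn_-$ be the graded spin module of $\ft^\perp$. We normalize its $T$-equivariant Clifford action $\cl\colon\ft^\perp\to\End(E)$ so that $\cl(\xi)$ is self-adjoint and $\cl(\xi)^2=|\xi|^2$. It identifies the complex Clifford algebra of $\ft^\perp$ with $\End(E)$. Put $\theta=\cl\circ\phi$. Since $\phi$ is proper, $1-\theta^2=1-|\phi|^2$ lies in $C_0(Y)$. So $(C_0(Y,E),\theta)$ defines a class $[\X]\in\K_T^0(Y)$, the pullback of the Bott class.

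Assume now that each $h\in N_H(T)$ lifts to an even unitary automorphism $\widehat h$ of $S$ that commutes with $\D$ and satisfies $\widehat h\,t\,\widehat h^{-1}=hth^{-1}$ for $t\in T$. This holds in the main example, where the central extension of $LH$ splits over the constant loops.

\begin{proposition}[{\cite[Section 4.5]{LS}}]\label{prop:anti}
The multiplicity function $m\colon\Lambda^*\to\bZ$ of $[\X]\cap[\D]$ satisfies
\[ m\big(w(\mu+\rho)-\rho+\kappa(\lambda)\big)=\det(w)\,m(\mu),\qquad w\in W,\quad\lambda\in\Lambda. \]
\end{proposition}

We use the following case of the product formula \cite[Proposition 18.10.1]{Bla}. Let $A$ and $B$ be separable $C^*$-algebras. Let $(E\otimes B,F_1)$ be a Kasparov $(A,B)$-module with $F_1=F_1^*$ and $\|F_1\|\le1$, and let $(\cH,F_2)$ be a non-degenerate Fredholm module over $B$. If the operator $F_1+(1-F_1^2)^{1/2}(1\hot F_2)$ on $E\hot\cH$ commutes with $A$, then it defines a Fredholm module over $A$ that represents the Kasparov product.

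\begin{proof}
Let $F=\D(1+\D^2)^{-1/2}$, and let $\varepsilon$ be the grading operator of $\cH$. We realize the graded tensor product on $E\otimes\cH$ by placing the sign on the second factor. The product formula, with $A=C^*(T)$ and $B=T\ltimes C_0(Y)$, shows that $[\X]\cap[\D]$ is represented by the $T$-invariant operator
\[ P=\theta\,(1\otimes\varepsilon)+1\otimes(1-|\phi|^2)^{1/2}F. \]
Thus $m(\mu)$ is the index of $P$ from the even to the odd part of the $\mu$-weight space of $E\otimes\cH$. As $P^2-1$ is compact on that weight space, the index from the odd to the even part is $-m(\mu)$. So if a unitary of degree $d$ commutes with $P$ and carries the $\mu$-weight space onto the $\mu'$-weight space, then $m(\mu')=(-1)^dm(\mu)$.

The even unitary $1\otimes\hl$ commutes with $P$ and shifts weights by $\kappa(\lambda)$. This proves the case $w=1$.

Next let $h\in N_H(T)$ represent $w$. Every $*$-automorphism of $\End(E)$ is inner, so there is a unitary $u$ on $E$ with $u\,\cl(\xi)\,u^{-1}=\cl(\Ad_h\xi)$. The equivariance of $\phi$ implies that $u\otimes\widehat h$ commutes with $P$. The grading operator of $E$ is a multiple of the Clifford volume element. Hence $u$ is even or odd according to the sign of $\det(\Ad_h|_{\ft^\perp})$, which equals $\det(w)$ because $H$ is connected.

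It remains to follow the weights. For $X\in\ft$, let $\sigma(X)$ be the infinitesimal action of $X$ on $E$ plus the scalar $2\pi\ii\langle\rho,X\rangle$. The weights of $E$ have mean $-\rho$, so $\sigma(X)$ is traceless. It also satisfies $[\sigma(X),\cl(\xi)]=\cl([X,\xi])$. These two properties determine $\sigma(X)$, since the $\cl(\xi)$ generate $\End(E)$. Therefore $u\,\sigma(X)\,u^{-1}=\sigma(wX)$, which says that $u$ sends weight $\nu$ to weight $w(\nu+\rho)-\rho$. Since $\widehat h$ sends weight $\nu'$ to $w\nu'$, the unitary $u\otimes\widehat h$ sends weight $\mu$ to $w(\mu+\rho)-\rho$. This proves the case $\lambda=0$, and the two cases together give the result.
\end{proof}

The $\rho$-shifted symmetry of the spin module is classical, and the proof in \cite{LS} rests on it as well. Applying it to the cycle $P$ avoids the study of automorphisms and descent in \cite[Appendix A]{LS}.

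\subsection{Remarks on other proofs.}
We know of no proof of the general theorem other than the one in \cite{LS}. Related finiteness results for a torus and a lattice have been reached in other ways. Takata \cite{Tak} and Loizides \cite{LoiFHT} use an index with values in the K-theory of a twisted group $C^*$-algebra of $T\times\Lambda$. Loizides \cite{LoiIndex} treats the Dirac operator of the transversal coupled to Fredholm complexes satisfying a bounded geometry condition. We have not revisited the unbounded representative of the index pairing in \cite[Section 4.7]{LS}, which Proposition \ref{prop:anti} does not require.

Finally, the argument of \cite[Section 3.2]{LS} starts from a cover of $Y$ by $K$-invariant open sets over which $\Y\to Y$ has sections. Such a cover need not exist when $\Gamma$ has torsion. For example, let $K=S^1$ and $\Gamma=\bZ/2$ both act on $\Y=S^1$ by rotations. The proof in Section \ref{sec:main} never asks the support of $f$ to be small, so it applies in such cases too.

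\end{document}
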